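# Exactly Poissonian Hyperuniform Patterns and the Optimal Cost of Hidden Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hyperuniform point pattern can be made to resemble an ideal gas at short distances, for instance by overlaying many independent hyperuniform subsets. The resemblance then becomes exact only in a limit where hyperuniformity is lost. We prove that no limit is needed. For every dimension $d\ge2$ and every $R$, we construct an isotropic, mixing, class I hyperuniform point process that has exactly the Poisson law in every window of diameter $R$. Its typical Voronoi cell, together with any prescribed number of shells of neighbors, has exactly the Poisson–Voronoi law. We also determine the price. At unit density, every pattern that is Poissonian up to distance $R$ has surface constant $\Lambda\ge c_dR$, where $c_d$ is an explicit sum over Bessel zeros ($c_2\approx0.775$, $c_3=\pi/3$). Our patterns attain this bound to leading order as $R\to\infty$.

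---

The number of points of an ideal gas in a large ball has a variance proportional to the volume. In a class I hyperuniform pattern the variance is proportional to the surface area [1]. How much of this order must be visible locally? Voronoi volumes of hyperuniform patterns obey a global sum rule [3], and local topological statistics have been used to detect hyperuniformity in simulated patterns [4].

Tang, Alkady, Li and Bi [2] approached the question with the Hyperuniform Poisson Ensemble (HyPE), a union of $m$ independent hyperuniform patterns rescaled to unit density. Its local and Voronoi statistics tend to the Poisson ones as $m\to\infty$, while its surface constant diverges as $\sqrt m$. Other known results are also approximate. Stable matching extracts a hyperuniform subset containing an arbitrarily large fraction of a Poisson process [5]. Björklund recently proved that hyperuniform processes are dense among ergodic point processes [6]. Isotropic patterns with very strong long-wavelength suppression have been built by matching moments cell by cell [7,8], but their local statistics are not Poissonian.

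Here we replace approximation by equality, and we find the smallest surface constant compatible with a given range of Poisson behavior.

## Model

Let $X$ be a stationary point process in $\mathbb R^d$ with locally finite second moments. Write $X(f)=\sum_{x\in X}f(x)$ and $\hat f(q)=\int e^{-iq\cdot x}f(x)\,dx$. The spectral measure $S$, which is the structure factor at unit density, is defined by
$$\operatorname{Var}X(f)=(2\pi)^{-d}\int|\hat f|^2\,S(dq).$$
The surface constant is the usual running average over balls $B_r$ [1,9]:
$$\Lambda=\lim_{T\to\infty}\frac1T\int_0^T\frac{\operatorname{Var}X(B_r)}{r^{d-1}}\,dr=\frac1\pi\int\frac{S(dq)}{|q|^{d+1}}.\tag{1}$$
If $\Lambda<\infty$, then $\operatorname{Var}X(B_r)=O(r^{d-1})$, so $X$ is class I hyperuniform (see Methods).

We call $X$ **$R$-Poisson** if its restriction to every Borel set of diameter at most $R$ is a Poisson process. The **$n$-cluster** of a point $x\in X$ consists of the points reachable from $x$ in at most $n$ steps between touching Voronoi cells, together with their cells. The *typical* $n$-cluster is the one seen from a typical point, that is, under the Palm distribution.

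Let $j_1<j_2<\cdots$ be the positive zeros of $J_{d/2-1}$, and let $s_d$ be the area of the unit sphere. Define
$$c_d=\frac{s_d}{\pi}\sum_{k\ge1}\frac1{j_k^3\,J_{d/2}(j_k)^2}.\tag{2}$$
Then $c_1=1/2$ and $c_3=\pi/3$, and tabulated zeros give $c_2\approx0.775$.

## Results

**A lower bound on the surface constant.** Even the absence of short-range pair correlations has a cost.

**Theorem 1.** *If $X$ has unit density and its pair correlation function equals $1$ at all separations below $R$, then $\Lambda\ge c_dR$. In particular, this holds for every $R$-Poisson process of unit density.*

The extremal spectrum consists of concentric shells:
$$S_R^*=\sum_{k\ge1}W_k\,\mathrm{Unif}\{|q|=2j_k/R\},\qquad W_k=2s_d\Big(\frac2R\Big)^d\frac{j_k^{d-2}}{J_{d/2}(j_k)^2},\tag{3}$$
where Unif is the uniform probability measure. Inserting (3) into (1) gives $c_dR$.

The analytic inequality behind Theorem 1 is the dual form of an extremal problem solved by Carneiro and Littmann [10]. We include a short proof but claim no novelty for that inequality. Our main result is that point processes reach the bound, with all their local statistics exactly Poissonian.

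**Exactly Poissonian hyperuniform states.**

**Theorem 2.** *Let $d\ge2$, $n\ge0$ and $\varepsilon>0$. For every sufficiently large $R$ there is a stationary, isotropic, mixing point process $X$ of unit density with the following properties.*

*(a) $X$ is $R$-Poisson.*

*(b) The typical $n$-cluster of $X$ has the same law as that of the Poisson process.*

*(c) $\Lambda\le(c_d+\varepsilon)R$. The structure factor is a bounded function, and it is $O(|q|^2\log^2|q|)$ as $q\to0$.*

*(d) The relative entropy per particle with respect to the Poisson process is $O(R^{-d}\log R)$ as $R\to\infty$.*

An $R$-Poisson process is also Poisson on smaller scales, so hyperuniform $R$-Poisson processes exist for every $R>0$. Together, the theorems give
$$\inf\{\Lambda:\ X\text{ is }R\text{-Poisson with unit density}\}=(c_d+o(1))R\qquad(R\to\infty).\tag{4}$$
Equation (4) remains true if isotropy, mixing and property (b) are imposed. Property (b) is not implied by (a), because Poisson–Voronoi cells can be arbitrarily large.

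**How the order is hidden.** The pattern is a superposition of finite groups of points. Each group is attached to a node of a random forest and has three layers.

- The *body* contains almost all the points. Its counts follow a Gaussian field with spectrum (3), which is white noise in every window of diameter $R$.
- The *absorber* cancels the excess of points left by the node's distant descendants. Its counts are biased, but the bias has mean zero and enters each window linearly, so no window detects it.
- The *shield* is a sparse Poisson layer. Correlations are switched on only if the shield has no large holes, so no Voronoi cell reaches far enough to detect them.

One-ended trees built from point processes go back to Holroyd and Peres [13]. Björklund used one-ended forests to pass fractional masses between cells [8]. Here the forest carries random fluctuations and supplies the feedback that absorbs them.

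**Comparison with HyPE.** A planar HyPE satisfies $S_m(q)=S_1(\sqrt m\,q)$ [2], and therefore
$$g_m(r)-1=\frac{g_1(r/\sqrt m)-1}{m}.$$
If the subsets have any short-range repulsion, the HyPE is not $R$-Poisson for any finite $m$ and any $R>0$. By (4), the same large surface constant $\Lambda_m=\sqrt m\,\Lambda_1$ permits exact Poisson statistics up to diameter $(1+o(1))\Lambda_m/c_2\approx1.29\,\Lambda_m$, and no further.

The distributions of cell area, perimeter, number of sides and neighbor distance approach their Poisson values numerically in [2]. In Theorem 2 they equal those values.

## Discussion

No criterion based on the law of the pattern in a bounded window, or on the law of a cell with finitely many shells of neighbors, can distinguish hyperuniform patterns from the ideal gas in general. Local indicators such as those of [4] must therefore rely on the family of patterns being tested. What remains is a quantitative trade-off: order can be hidden completely up to a distance $\Lambda/c_d$, to leading order.

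The results have limits. We optimize $\Lambda$ and not the small-$q$ exponent. We guarantee exponent $2$ up to logarithms, whereas [2] reports $4$ numerically for HyPEs built from equal-area packings. We have not estimated how large $R$ must be in Theorem 2. Our patterns are probabilistic constructions, and we make no claim that they minimize a tissue energy.

## Methods

### Surface constant

For any stationary, locally square-integrable random signed measure $\Phi$,
$$r^{1-d}\operatorname{Var}\Phi(B_r)=\int |q|r\,J_{d/2}(|q|r)^2\,|q|^{-d-1}S_\Phi(dq).$$
The function $xJ_{d/2}(x)^2$ is bounded, and its running average tends to $1/\pi$. This gives (1), by dominated convergence or, if the integral is infinite, by Fatou's lemma. It also gives $\operatorname{Var}\Phi(B_r)\le C\Lambda[\Phi]r^{d-1}$ for all $r$. Minkowski's inequality then shows that $\sqrt\Lambda$ is subadditive over finite or countable sums.

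### Proof of Theorem 1

Put $\mu=(2\pi)^{-d}S$, $\tau=R/2$ and $\lambda_k=(j_k/\tau)^2$. Let $\varphi_k$ be the normalized radial Dirichlet eigenfunction of $-\Delta$ on $B_\tau$ with eigenvalue $\lambda_k$, extended by zero. The Bessel normalization integral gives $w_k:=\varphi_k(0)^2=(2\pi)^{-d}W_k$.

The average of $e^{-iq\cdot y}$ over the sphere $|y|=\tau$ is $A(|q|^2)$, where $A(x)=\prod_l(1-x/\lambda_l)$. By Green's identity, $(\lambda_k-|q|^2)\hat\varphi_k(q)$ is a multiple of $A(|q|^2)$. When $|q|^2=\lambda_k$, the spherical averages of $e^{-iq\cdot y}$ equal $\varphi_k(y)/\varphi_k(0)$ in $B_\tau$, so $\hat\varphi_k(q)=1/\varphi_k(0)$. Hence
$$\varphi_k(0)\hat\varphi_k(q)=\ell_k(|q|^2),\qquad \ell_k(x)=\prod_{l\ne k}\frac{\lambda_l-x}{\lambda_l-\lambda_k}.$$
By hypothesis, $\operatorname{Var}X(f)=\|f\|_2^2$ for bounded $f$ vanishing outside $B_\tau$. Applying this to $\varphi_k$ and to its partial derivatives gives
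$$\int\ell_k(|q|^2)^2\,d\mu=w_k,\qquad\int|q|^2\,\ell_k(|q|^2)^2\,d\mu=\lambda_kw_k.\tag{5}$$

Fix $t>0$. Let $\ell_{kN}$ be the product defining $\ell_k$ restricted to $l\le N$, and put $\gamma_{kN}=\sum_{l\le N,\,l\ne k}(\lambda_k-\lambda_l)^{-1}$. Even derivatives of $e^{-tx}$ are positive, so its Hermite interpolant at $\lambda_1,\dots,\lambda_N$ lies below it:
$$e^{-tx}\ge\sum_{k\le N}e^{-t\lambda_k}\big[1-(t+2\gamma_{kN})(x-\lambda_k)\big]\ell_{kN}(x)^2.\tag{6}$$
The $\gamma_{kN}$ are uniformly bounded and converge as $N\to\infty$, because $|\lambda_k-\lambda_l|\ge c(k-l)^2$. The omitted factors $1-\lambda_k/\lambda_l$ with $l>N$ lie in $(0,1)$. So for $x\ge0$,
$$|\ell_{kN}(x)|\le\frac{\prod_l(1+x/\lambda_l)}{\lambda_k|A'(\lambda_k)|},\qquad \lambda_k|A'(\lambda_k)|\asymp k^{(3-d)/2}.$$
Dominated convergence therefore lets us take $N=\infty$ in (6).

Now set $x=|q|^2$ and integrate against $\mu$. By (5), the series converges absolutely in $L^1(\mu)$ and the terms linear in $x-\lambda_k$ vanish. Thus
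$$\int e^{-t|q|^2}d\mu\ge\sum_kw_ke^{-t\lambda_k}.$$
Following the subordination idea of [11], multiply by $t^{(d-1)/2}$ and integrate over $t>0$. This gives $\int|q|^{-d-1}S(dq)\ge\int|q|^{-d-1}S_R^*(dq)=\pi c_dR$. ∎

### Construction of the process

We work with windows of diameter $1$ and density $\rho=R^d$, and dilate by $R$ at the end. Assume $\varepsilon<1$. We choose a large length $L$, then a small mesh $\eta<\varepsilon/2$, and finally a large $\rho$. Put
$$\rho_1=\rho/L^2,\qquad\rho_b=\rho-2\rho_1,\qquad\sigma^2=\rho_1L^d,\qquad\theta=1/(4n+8).$$
Constants $c,C$ depend only on $d$, and $C_L$ may also depend on $L$. The symbol $o(1)$ refers to $\rho\to\infty$ with the other parameters fixed, uniformly over nodes and skeletons.

**The Gaussian field.** We use the Bessel quadrature formula [12]. If $F$ is even and entire of exponential type at most $a$, and $s^{d-1}F(s)$ is integrable on $(0,\infty)$, then
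$$\int F(|q|)\,dq=\int F(|q|)\,S_a^*(dq).$$
Let $G$ be the centered real Gaussian field with spectral measure $S^*=S^*_{1+\varepsilon}$. Apply the formula to the spherical average of $|\hat f|^2$. It shows that $\operatorname{Var}G(f)=\|f\|_2^2$ whenever $f\in L^2$ has support of diameter at most $1+\varepsilon$. So $G$ is white noise on every such set.

**The skeleton.** Let $\mathcal N_0$ be a saturated random sequential adsorption pattern with minimum distance $L$, built from a space-time Poisson process [14]. Its points are the *nodes*. Put $L_i=100^iL$. Choose a maximal $L_{i+1}$-separated subset $\mathcal N_{i+1}\subset\mathcal N_i$ greedily, using independent uniform priorities. Nodes in $\mathcal N_i\setminus\mathcal N_{i+1}$ have *level* $i$. Every node has a finite level, since $\bigcap_i\mathcal N_i$ has zero density.

Every location is within $2L_i$ of $\mathcal N_i$. The points of $\mathcal N_i$ nearest to two locations at distance $5L_i$ are distinct, and they cannot both lie in $\mathcal N_{i+1}$. So every location is within $7L_i$ of a level-$i$ node.

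We may therefore give each node $z$ of level $i-1$ a *parent* $z^+$, chosen uniformly among the level-$i$ nodes at distance between $L_i$ and $15L_i$. A node has at most $M=M(d)$ children and finitely many descendants. Each descendant of a level-$i$ node is at distance at least
$$L_i-15(L_1+\dots+L_{i-1})>80L\tag{7}$$
from it. Finally, give each node an independent uniformly random orthonormal frame. These data form the *skeleton*.

**Intensities.** Fix a smooth radial function $\zeta\ge0$ that is supported in $B_2$ and equals $1$ on $B_1$. Define
$$\chi_z(x)=\frac{\zeta((x-z)/L)}{\big[\sum_{z'}\zeta((x-z')/L)^2\big]^{1/2}},\qquad\psi_z=\frac{\mathbf 1_{B(z,3L)}}{\sum_{z'}\mathbf 1_{B(z',3L)}}.$$
Then $\sum_z\chi_z^2=\sum_z\psi_z=1$. The $l$-th derivatives of $\chi_z$ are $O(L^{-l})$, and $\|\chi_z\|_2^2\ge cL^d$. Also $\psi_z\ge c$ on $B(z,3L)$.

The *cores* of $z$ are the balls of radius $1/2$ that lie in $B(z,L/2)$ and are centered on the cubic lattice of spacing $3$ in the frame of $z$. There are $N_c\asymp L^d$ of them. Cores of different nodes are disjoint, and we write $\mathcal K$ for the union of all cores.

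The three layers of $z$ have the following nominal intensities.

| Layer | Intensity |
|---|---|
| body | $\rho_b\chi_z^2$ |
| absorber | $\rho_1$ on the cores of $z$ |
| shield | $\rho_1(2-\mathbf 1_{\mathcal K})\psi_z$ |

Summed over layers and nodes, these equal $\rho$ everywhere.

**The layers.** Each node uses its own independent randomness. Its shield is a Poisson process. The node is *active* if every open ball of radius $\theta$ centered in $\bar B(z,2L+2)$ contains a point of its shield. Given the skeleton, this has probability $p_z=1-o(1)$. Every node also carries an independent *spare* Poisson body and absorber, which it uses if it is inactive. An active node uses the following layers instead.

*Body.* Divide space into cubes $I$ of diameter $\eta$ in the frame of $z$, and keep those on which $\chi_z\not\equiv0$. With the node's own copy of $G$, put
$$\xi_I=G(\chi_z\mathbf 1_I)/\|\chi_z\mathbf 1_I\|_2,\qquad m_I=\rho_b\|\chi_z\mathbf 1_I\|_2^2.$$
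Let $N_I$ be the Poisson$(m_I)$ variable with the same quantile as the standard normal variable $\xi_I$. Place $N_I$ independent points in $I$ with density proportional to $\chi_z^2$.

*Absorber.* Given a bias $h_z\in[-1,1]$, draw for each core an independent $U\in(0,1)$ with density $1+h_z\operatorname{sgn}(U-\frac12)$. Place uniformly in the core a number of points equal to the $U$-quantile of the Poisson law with mean $m_c=\rho_1|B_{1/2}|$. The mean count is then $m_c+h_zb$, where $b/\sqrt{m_c}\to\sqrt{2/\pi}$ by the central limit theorem.

The process $X$ is the union of all layers of all nodes.

**The feedback.** Let $T_z$ be the number of points of node $z$ minus its nominal mean. Put $\beta_z=p_zN_cb$, so that $\beta_z/\sigma\ge cL^{d/2}$ for large $\rho$. Define, by induction on the level,
$$Q_z=\sum_{y:\,y^+=z}Y_y,\qquad h_z=-\operatorname{clip}\Big(\frac{Q_z-\alpha_z}{\beta_z}\Big),\qquad Y_z=Q_z+T_z.\tag{8}$$
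Here clip truncates to $[-1,1]$. The offset $\alpha_z$ depends only on the skeleton and is chosen in Lemma 2.

Every rule commutes with isometries in law. Moreover, $X$ is a translation-equivariant measurable function of a marked Poisson process, which is mixing. Hence $X$ is stationary, isotropic and mixing.

### Two estimates

In this subsection, expectations are conditional on the skeleton. Put $f_q(x)=e^{-iq\cdot(x-z)}-1$.

**Lemma 1.** *$\operatorname{Var}G(\chi_z)\le CL^{-2d-2}$, and*
$$\frac1\pi\int\frac{\mathbb E|G(\chi_zf_q)|^2}{|q|^{d+1}}\,dq\le(1+CL^{-1/2})(1+\varepsilon)\,c_d\,\|\chi_z\|_2^2.$$

*Proof.* Take $z=0$ and write $\chi=\chi_z$. Integration by parts gives
$$|\hat\chi(\kappa)|+L^{-1}|\nabla\hat\chi(\kappa)|\le CL^{-d-1}|\kappa|^{-2d-1}.$$
The measure $S^*$ is carried by $|\kappa|\ge2$, and $\int|\kappa|^{-d-1}S^*(d\kappa)=\pi c_d(1+\varepsilon)$. This proves the first claim.

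The transform of $\chi f_q$ is $\hat\chi(\kappa+q)-\hat\chi(\kappa)$. For $|q|\le1$ and $|\kappa|\ge2$, its modulus is at most $C|q|L^{-d}|\kappa|^{-2d-1}$, so this range contributes $O(L^{-2d})$. For $|q|>1$, the term $\hat\chi(\kappa)$ on its own contributes $O(L^{-2d-2})$.

It remains to treat $\hat\chi(\kappa+q)$ for $|q|>1$. Where $|\kappa+q|\le L^{-1/2}|\kappa|$, we have $|q|^{-d-1}\le(1+CL^{-1/2})|\kappa|^{-d-1}$, and Parseval's identity gives the main term. On the complement, the $q$-integral is at most $CL^{-d/2-1}|\kappa|^{-3d-2}$. Minkowski's inequality and $\|\chi\|_2^2\ge cL^d$ finish the proof. ∎

We also need the error in converting Gaussian variables to counts, $e_I=N_I-m_I-\sqrt{m_I}\,\xi_I$. Since $m_I\le\rho$, the variables $e_I/\sqrt\rho$ have uniformly bounded exponential moments of every order. They tend to zero in probability, uniformly in $m_I$. This is immediate along sequences with $m_I$ bounded, and it follows from the central limit theorem when $m_I\to\infty$. Thus for every fixed $t$,
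$$\mathbb E\exp(t|e_I|/\sqrt\rho)=1+o(1).\tag{9}$$

**Lemma 2.** *For large $L$, and then large $\rho$, the offsets $\alpha_z$ can be chosen so that at every node*
$$\mathbb Eh_z=0,\qquad\mathbb EY_z=0,\qquad\mathbb EY_z^2+\mathbb E(\beta_zh_z)^2\le C\sigma^2.$$

*Proof.* We drop the index $z$ and first fix $h$. Then $\mathbb E[T\mid h]=\beta h$. We claim that
$$\mathbb E\big[e^{|T-\beta h|/\sigma}\mid h\big]\le C_0,\tag{10}$$
with $C_0\ge1$ depending only on $d$. Write $T-\beta h$ as the sum of the four terms below. By Hölder's inequality, it suffices to bound $\mathbb E\,e^{4|\cdot|/\sigma}$ for each.

1. *The centered shield count.* This is a centered Poisson variable of variance at most $C\sigma^2$.
2. *The absorber count, centered given $h$ and the activity.* This is a sum of $N_c$ conditionally independent centered terms. Each core count has law at most twice the Poisson law, so each term divided by $\sqrt{m_c}$ has a bounded exponential moment. Since $4\sqrt{m_c}\le\sigma$, the required moment is at most $2\exp(CN_cm_c/\sigma^2)\le C$.
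3. *The term $(\mathbf 1_{\rm active}-p)hN_cb$.* It is bounded by $C_L\sigma$, and it is $o(1)\sigma$ with probability $1-o(1)$.
4. *The centered body count.* For an active node it equals $\sqrt{\rho_b}\,G(\chi)+\sum_Ie_I$. Lemma 1 bounds the variance of the Gaussian part by $C\sigma^2$. Equation (9) controls the sum, whose number of terms does not depend on $\rho$. The inactive case contributes at most $(1-p)C_L=o(1)$.

This proves (10).

We now show by induction on the level that $\mathbb EY=0$ and $\mathbb Ee^{|Y|/\sigma}\le2C_0$. Different children have disjoint sets of descendants, so their variables $Y$ are independent. Hence $\mathbb EQ=0$ and $\mathbb Ee^{|Q|/\sigma}\le(2C_0)^M$. This also covers nodes without children.

Put $\omega(t)=\operatorname{sgn}(t)(|t|-\beta)_+$. Then (8) gives
$$Q+\beta h=\alpha+\omega(Q-\alpha).$$
Choose $L$ so large that $(2C_0)^Me^{1/4-\beta/\sigma}\le1/4$. For $|\alpha|\le\sigma/4$ we then have
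$$\mathbb E|\omega(Q-\alpha)|\le\sigma/4,\qquad\mathbb Ee^{|\omega(Q-\alpha)|/\sigma}\le5/4.$$
So the continuous function $\alpha\mapsto\beta\,\mathbb Eh=\alpha+\mathbb E\,\omega(Q-\alpha)$ has a zero in $[-\sigma/4,\sigma/4]$. Let $\alpha$ be the smallest one.

Then $\mathbb Eh=0$ and $\mathbb Ee^{|Q+\beta h|/\sigma}\le\frac54e^{1/4}<2$. Write $Y=(Q+\beta h)+(T-\beta h)$. The node's own randomness is independent of $Q$, so (10) closes the induction. Finally, $|\beta h|\le|Q-\alpha|$ gives the bound on $\beta h$. ∎

### Local statistics: proof of Theorem 2(a)

Let $W$ have diameter at most $1$, and consider the nodes whose balls $B(z,3L)$ meet $W$. By (7), none of them is a descendant of another, so their subtrees are disjoint. Condition on the skeleton and on the shields $\mathcal S_W$ of these nodes. Their biases, bodies and absorbers remain independent from node to node, and each bias still has mean zero.

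An inactive node has a Poisson body and absorber. For an active node, the cubes meeting $W$ lie in a set of diameter at most $1+2\eta<1+\varepsilon$. Their variables $\xi_I$ are therefore independent, and the body is Poisson on $W$.

The set $W$ meets at most one core of this node. The law of that core is affine in $h_z$, and $\mathbb Eh_z=0$. So the core is Poisson, independently of the body.

Let $X^0$ be the process that uses the spare layers at every node. Given the skeleton, $X^0$ is Poisson with intensity $\rho$. We have shown that
$$X\cap W\text{ and }X^0\cap W\text{ have the same law, given the skeleton and }\mathcal S_W.\tag{11}$$
This proves (a). The same argument shows that each layer has its nominal mean, given the skeleton. ∎

### Voronoi statistics: proof of Theorem 2(b)

Let $\mathcal A$ be the union of the balls $\bar B(z,2L)$ over active nodes. The patterns $X$ and $X^0$ agree outside $\mathcal A$, and both contain all shields.

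Call an open ball *empty* if it contains no point of the pattern. The Voronoi cell of $x$ is the set of centers of empty balls with $x$ on their boundary. The neighbors of $x$ are the other points on these boundaries. Activity implies:

$(*)$ *In any pattern containing the shield of an active node $z$, an empty ball whose closure meets $\bar B(z,2L+1)$ has radius at most $\theta$.*

Indeed, a larger ball would contain a ball of radius $\theta$ centered in $\bar B(z,2L+2)$.

Fix a location $y$ and put $W=\bar B(y,1/2)$. Let $\Psi(X)$ be the sum, over $x\in X\cap B(y,\theta)$, of a nonnegative measurable function of the $n$-cluster of $x$, recentered at $x$. It suffices to prove $\mathbb E\Psi(X)=\mathbb E\Psi(X^0)$. Whether $W$ meets $\mathcal A$ is determined by the skeleton and $\mathcal S_W$.

*Suppose $W$ meets $\mathcal A$.* By $(*)$, each point in $W$ has its cell within distance $\theta$ and its neighbors within distance $2\theta$. The clusters entering $\Psi$ are thus determined by the points within $(2n+3)\theta<1/2$ of $y$. Hence $\Psi(X)=\Psi((X\cap W)\cup\mathcal S_W)$, and likewise for $X^0$. By (11), the two conditional expectations agree.

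*Suppose $W$ misses $\mathcal A$.* Let $x$ be a point at distance greater than $2\theta$ from $\mathcal A$. By $(*)$, no empty ball through $x$, in either pattern, has closure meeting $\mathcal A$. So $x$ has the same cell and the same neighbors in $X$ and $X^0$.

Again by $(*)$, any neighbor of $x$ within distance $1$ of $\mathcal A$ is within $2\theta$ of $x$. After at most $n$ steps from $B(y,\theta)$, the distance to $\mathcal A$ therefore still exceeds $1/2-(2n+1)\theta=3\theta$. So $\Psi(X)=\Psi(X^0)$ in this case. ∎

### Density fluctuations: proof of Theorem 2(c)

Let $\tilde X_z^b$ be the body of $z$ minus its nominal intensity. Define $\tilde X_z'$ in the same way for the shield and absorber together. With $\delta_z$ the unit mass at $z$, put
$$F_z^b=\tilde X_z^b-\tilde X_z^b(1)\,\delta_z,\qquad F_z=\tilde X_z'-\tilde X_z'(1)\,\delta_z+Y_z(\delta_z-\delta_{z^+}).$$
Let $\Phi_b=\sum_zF_z^b$, and let $\Phi_i$ be the sum of $F_z$ over the nodes of level $i$. Since $T_z=Y_z-Q_z$, we have the locally finite identity
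$$X-\rho\,dx=\Phi_b+\sum_{i\ge0}\Phi_i.\tag{12}$$

Given the skeleton, the summands within $\Phi_b$, or within one $\Phi_i$, are independent and centered. By the Campbell and Parseval formulas, the spectral density of each such sum is the expected sum of the squared moduli of the Fourier transforms of its summands, taken over nodes in a unit cube.

**The correction terms.** Condition on the skeleton, and let $f$ be bounded. The shield satisfies $\operatorname{Var}\le C\sigma^2\sup|f|^2$. Given $h_z$ and the activity, the absorber has variance at most $2N_cm_c\sup|f|^2$. Its conditional mean differs from the nominal one by at most $2\beta_z|h_z|\sup|f|$. Lemma 2 therefore gives
$$\mathbb E|\tilde X_z'(f)|^2\le C\sigma^2\sup|f|^2.$$
Apply this to $f_q$. For a node of level $i$, we have $|f_q|\le C\min(1,L_i|q|)$ on the support of $F_z$. These nodes have density at most $CL_i^{-d}$. Using Lemma 2 for the term containing $Y_z$, we obtain
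$$S_{\Phi_i}(q)\le C\sigma^2L_i^{-d}\min(1,L_i^2|q|^2),\qquad\Lambda[\Phi_i]\le C\sigma^2L_i^{1-d}.\tag{13}$$
Because $d\ge2$,
$$\sum_i\sqrt{\Lambda[\Phi_i]}\le C\sigma L^{(1-d)/2}=C\sqrt{\rho/L}.\tag{14}$$

**The bodies.** Let $Pf$ be the function that equals, on each cube $I$, the $\chi_z^2$-weighted average $f_I$ of $f$. For an active node,
$$\tilde X_z^b(f)=\sqrt{\rho_b}\,G(\chi_zPf)+\sum_Ie_If_I+Z(f).$$
Here $Z(f)$ is the noise from placing the points within the cubes. It satisfies $\mathbb E|Z(f)|^2=\rho_b\|\chi_z(f-Pf)\|_2^2$.

Cutting $B(z,2L)$ into pieces of diameter at most $1$ gives $\mathbb E|G(\chi_zf)|^2\le C_L\sup|f|^2$. On the cubes in use,
$$|f_q-Pf_q|\le\min(2,\eta|q|),\qquad|f_q|\le C_L\min(1,|q|).$$
Now use (9) and the fact that a node is inactive with probability $o(1)$. In the norm of $L^2$ given the skeleton,
$$\rho^{-1/2}\|\tilde X_z^b(f_q)\|\le\|G(\chi_zf_q)\|+C_L\min(1,\eta|q|)+o(1)\min(1,|q|).\tag{15}$$
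We have $\int\min(1,\eta|q|)^2|q|^{-d-1}dq=C\eta$. Since $\sum_z\chi_z^2=1$, the expected sum of $\|\chi_z\|_2^2$ over the nodes in a unit cube is $1$. Lemma 1, (12), (14) and (15) now give
$$\sqrt{\Lambda[X]/\rho}\le\sqrt{(1+CL^{-1/2})(1+\varepsilon)c_d}+CL^{-1/2}+C_L\eta^{1/2}+o(1).$$
Choosing $L$, $\eta$ and $\rho$ in that order yields $\Lambda[X]\le(c_d+C\varepsilon)\rho$.

Dilation by $R=\rho^{1/d}$ produces unit density and multiplies $\Lambda$ by $R^{1-d}$. After renaming $\varepsilon$, we obtain $\Lambda\le(c_d+\varepsilon)R$.

**The structure factor.** Apply the $L^2$ triangle inequality to (12), and localize the test function in frequency. This shows that $S$ has a density satisfying
$$\sqrt S\le\sqrt{S_{\Phi_b}}+\sum_i\sqrt{S_{\Phi_i}}\quad\text{almost everywhere}.$$
By (15), $S_{\Phi_b}=O(\min(1,|q|^2))$. By (13), the sum over $i$ is bounded, and it is $O(|q|\log(1/|q|))$ near the origin. ∎

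### Entropy: proof of Theorem 2(d)

Fix the skeleton. Order by level the nodes whose balls $B(z,3L)$ meet a large cube. Conditional on all earlier randomness, compare the layers of one node with independent Poisson layers.

The shield contributes no relative entropy. The absorber contributes at most $N_c\log2$, since its density is at most $2^{N_c}$. The body differs from a Poisson body only through its counts. It contributes at most the sum of the Shannon entropies of the Poisson$(m_I)$ laws, which is $O(\log\rho)$ for fixed $L$ and $\eta$.

By the chain rule and convexity, the total is $O(\log\rho)$ per unit volume. Superposing the layers, restricting to the cube and averaging over the skeleton cannot increase it. Dividing by $\rho=R^d$ proves (d). ∎
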